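\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumerate,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\mean}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
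\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The regular set of almost minimizers for a singular system]
{A short proof of free boundary regularity for almost minimizers of a singular system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Silva, Jeon and Shahgholian proved that the regular part of the free boundary of a vector-valued almost minimizer of
$$
\int\left(|\D\uu|^2+2|\uu|\right)dx
$$
is relatively open and of class $C^{1,\ga}$ for some $\ga>0$. We give a short, self-contained proof based on the convexity of the energy. It needs no epiperimetric inequality, no energy gap and no a priori quadratic growth estimate. For the gauge $r^\al$ it gives the larger exponent $\ga=\al/2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The singular system}
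Let $n\ge2$ and $m\ge1$. The convex functional
$$
E(\vv):=\int_{B_1}\left(|\D\vv|^2+2|\vv|\right),\qquad \vv\in W^{1,2}(B_1;\R^m),
$$
extends the energy of the obstacle problem to maps. Its Euler--Lagrange system is
\begin{equation}\label{eq:sol}
\Delta\vv=\frac{\vv}{|\vv|}\chi_{\{|\vv|>0\}}.
\end{equation}
Andersson, Shahgholian, Uraltseva and Weiss \cite{AndShaUraWei15} proved an epiperimetric inequality for this problem, following \cite{Wei99}, and deduced that the regular part of the free boundary is $C^{1,\ga}$. Fotouhi and Koch \cite{FotKoc} later showed that it is analytic.

\subsection{Almost minimizers}
We fix $0<\al<2$ and consider nondecreasing gauge functions $\omega$ with $0\le\omega(r)\le r^\al$. If no gauge is mentioned, then $\omega(r)=r^\al$.

\begin{definition}
A map $\uu\in W^{1,2}(B_1;\R^m)$ is an almost minimizer with gauge $\omega$ if
$$
\int_{B_r(x_0)}\left(|\D\uu|^2+2|\uu|\right)\le(1+\omega(r))\int_{B_r(x_0)}\left(|\D\vv|^2+2|\vv|\right)
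$$
whenever $B_r(x_0)\Subset B_1$ and $\vv-\uu\in W^{1,2}_0(B_r(x_0);\R^m)$.
\end{definition}

For quadratic functionals this notion is due to Anzellotti \cite{Anz83}. De Silva, Jeon and Shahgholian carried the epiperimetric method over to almost minimizers of $E$ in \cite{DeSJeoSha21}, and to sublinear systems in \cite{DeSJeoSha22}. Our purpose is to give a simpler proof of the main theorem of \cite{DeSJeoSha21}.

\subsection{Main results}
The definition of the free boundary requires $\uu\in C^1$, so we first reprove \cite[Theorem~1]{DeSJeoSha21}.\footnote{The estimate is printed there without the square root on $\|\uu\|_{L^\infty(K)}$. The solutions $(A+|x|^2/(2n))\ee$, with $|\ee|=1$ and $A\to\infty$, show that the root is needed.} The notation is collected in Subsection~\ref{N}.

\begin{theorem}[Regularity of almost minimizers]\label{thm:C1}
Every almost minimizer $\uu$ belongs to $C^{1,\al/2}_{\loc}(B_1)$, and for $K\Subset B_1$,
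$$
\|\D\uu\|_{C^{0,\al/2}(K)}+\|\uu\|_{L^\infty(K)}^{1/2}\le C(n,\al,K)\left(E(\uu)^{1/2}+1\right).
$$
\end{theorem}

The free boundary is $\Gamma(\uu):=B_1\cap\p\{|\uu|>0\}\cap\{\D\uu=0\}$. Let $\Hf$ be the family of \emph{half-space solutions}
$$
\h_{\nu,\ee}(x):=\tfrac12(x\cdot\nu)_+^2\,\ee,\qquad \nu\in\R^n,\quad\ee\in\R^m,\quad|\nu|=|\ee|=1.
$$
The functional $M(\vv):=E(\vv)-2\int_{\p B_1}|\vv|^2$ is constant on $\Hf$, and its value there is denoted by $\be_n/2$. In terms of the rescalings $\uu_{x_0,r}(x):=r^{-2}\uu(x_0+rx)$, the Weiss-type energy of \cite{DeSJeoSha21} reads
\begin{equation}\label{eq:W}
W(\uu,x_0,r):=e^{ar^\al}\left(M(\uu_{x_0,r})+2br^\al\int_{\p B_1}|\uu_{x_0,r}|^2\right),
\end{equation}
where $a=(n+2)/\al$ and $b=(n+4)/\al$. It is monotone for small $r$ (Lemma~\ref{lem:weiss}), so it has a limit $W(\uu,x_0,0+)\in[-\infty,\infty)$.

\begin{definition}
The regular set of $\uu$ is
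$$
\cR_\uu:=\{x_0\in\Gamma(\uu):W(\uu,x_0,0+)=\be_n/2\}.
$$
\end{definition}

\begin{theorem}[Regularity of the regular set]\label{thm:main}
Let $\uu$ be an almost minimizer and $x_0\in\cR_\uu$. In a neighborhood of $x_0$ and after a rotation,
$$
\{|\uu|>0\}=\{x_n>g(x')\}\qquad\text{and}\qquad\Gamma(\uu)=\cR_\uu=\{x_n=g(x')\}
$$
for some $g\in C^{1,\al/2}$. In particular, $\cR_\uu$ is relatively open in $\Gamma(\uu)$ and is locally a $C^{1,\al/2}$ hypersurface.
\end{theorem}

This contains \cite[Theorem~3]{DeSJeoSha21}. The exponent obtained there depends on the epiperimetric constant and is smaller than $\al/4$.

The proof in \cite{DeSJeoSha21} first establishes quadratic growth at free boundary points by two compactness arguments. It then imports from \cite{AndShaUraWei15} the epiperimetric inequality, the description of the homogeneous solutions of least energy, and the gap above that energy. From these it derives a decay rate for $W$ and a rotation estimate. We use none of these results, and the only one we need to reprove is the description of the least energy solutions.

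Our argument has two parts. The first finds a single small scale at which $\uu$ is close to $\Hf$. A convergent sequence of rescalings exists simply because $W(\uu,x_0,0+)$ is finite, and the Faber--Krahn inequality on the sphere identifies its limit. The second part is an improvement of flatness. By convexity, the modulus of the difference of two solutions is subharmonic, which gives the compactness needed to linearize at $\Hf$. The linearized system reduces to Laplace's equation. We let the center of the iteration move along a line instead of requiring it to be a free boundary point. The iteration then constructs the graph of $g$ point by point, so nothing has to be known in advance about the free boundary near $x_0$. Apart from textbook elliptic theory, the Faber--Krahn inequality is the only result we quote.

Improvement of flatness by linearization is a well-established method. See \cite{DeS11} for the one-phase problem, \cite{DeSSav20} for its almost minimizers, and \cite{AndShaWei26} for a variational version. For the scalar obstacle problem, Monneau \cite{Mon09} proved decay estimates for the integral distance to half-space solutions. For systems, the closest work is \cite{DeSJeoSha25}, which treats minimizers with potential $|\uu|^p$, $0<p<1$, through viscosity solutions and a Harnack inequality. Our linearized system already appears in the proof of the epiperimetric inequality in \cite{AndShaUraWei15}. Other borrowed ideas are credited where they are used.

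\subsection{Notation}\label{N}
From now on $\ga:=\al/2\in(0,1)$. We write $x=(x',x_n)$ and $t_\pm=\max(\pm t,0)$. We denote by $B'_r$ a ball in $\R^{n-1}$, by $e_n$ the last coordinate vector of $\R^n$, and by $\ee_1$ the first coordinate vector of $\R^m$. The tangential gradient on $\p B_1$ is $\D_S$, and $\mean{\f}_{x_0,r}$ is the average of $\f$ over $B_r(x_0)$. We set
$$
\|\f\|:=\|\f\|_{W^{1,2}(B_1;\R^m)},\qquad L\f:=x\cdot\D\f-2\f.
$$
A change of variables gives
\begin{equation}\label{eq:scale}
\|\f_{z,s}\|\le s^{-2-n/2}\|\f\|_{W^{1,2}(B_s(z))}\qquad\text{if }B_s(z)\subset B_1.
\end{equation}
If $\uu$ is an almost minimizer with gauge $\omega$ and $B_r(x_0)\subset B_1$, then $\uu_{x_0,r}$ is one with gauge $\rho\mapsto\omega(r\rho)$. Unless stated otherwise, constants depend only on $n$, $m$ and $\al$.

\section{Regularity of almost minimizers}

In this section we compare almost minimizers with solutions and prove Theorem~\ref{thm:C1}. By a \emph{solution} we mean a $W^{1,2}$ map $\vv$ whose distributional Laplacian is a bounded function with
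\begin{equation}\label{eq:sol2}
|\Delta\vv|\le1\quad\text{and}\quad\vv\cdot\Delta\vv=|\vv|\qquad\text{a.e.}
\end{equation}
Such a map is locally in $W^{2,p}\cap C^{1,\si}$ for all $p<\infty$ and $\si<1$. It satisfies \eqref{eq:sol}, and it is smooth where it does not vanish.

The minimizer $\vv$ of $E$ with given boundary values is a solution. Indeed, comparison with $\vv+t\boldsymbol\phi$ gives $|\int\D\vv\cdot\D\boldsymbol\phi|\le\int|\boldsymbol\phi|$ for every test function $\boldsymbol\phi$. Hence $|\Delta\vv|\le1$, the set $\{|\vv|>0\}$ is open, and the first variation gives $\Delta\vv=\vv/|\vv|$ there. We call the minimizer in $\f+W^{1,2}_0(B_1;\R^m)$ the \emph{replacement} of $\f$.

\begin{lemma}\label{lem:repl}
Let $\uu$ be an almost minimizer with gauge $\omega$, let $B_r(x_0)\Subset B_1$, and let $\vv$ be the replacement of $\uu_{x_0,r}$. Then
$$
\|\uu_{x_0,r}-\vv\|^2\le C(n)\,\omega(r)E(\uu_{x_0,r}).
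$$
\end{lemma}

\begin{proof}
Put $\f=\uu_{x_0,r}$. Almost minimality and an integration by parts give
$$
\omega(r)E(\f)\ge E(\f)-E(\vv)=\int_{B_1}|\D(\f-\vv)|^2+2\int_{B_1}\left(|\f|-\f\cdot\Delta\vv\right).
$$
The last integrand is nonnegative, and Poincar\'e's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
We use a Campanato iteration, in the spirit of \cite{Anz83}. We may take $K$ to be a closed ball. For $x_0\in K$ and $0<r\le r_0:=\frac12\dist(K,\p B_1)$, let
$$
\vp(r)^2:=\fint_{B_r(x_0)}|\D\uu-\mean{\D\uu}_{x_0,r}|^2,\qquad
N(r)^2:=1+\fint_{B_r(x_0)}\left(|\D\uu|^2+2|\uu|\right).
$$
By Lemma~\ref{lem:repl}, the replacement $\vv$ of $\uu_{x_0,r}$ satisfies $\|\uu_{x_0,r}-\vv\|\le Cr^{\ga-1}N(r)$. Let $\si=(1+\ga)/2$. Since $|\Delta\vv|\le1$, for every constant matrix $P$ we have
$$
[\D\vv]_{C^{0,\si}(B_{1/2})}\le C(n,\al)\left(\|\D\vv-P\|_{L^2(B_1)}+1\right).
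$$
Take $P=r^{-1}\mean{\D\uu}_{x_0,r}$ and note that $r\le r^\ga N(r)$. For $0<\theta\le1/2$ we obtain
$$
\vp(\theta r)\le C\theta^\si\vp(r)+C\theta^{-n/2}r^\ga N(r).
$$
Fix $\theta$ with $C\theta^\si\le\theta^\ga/2$. Then $\psi(r):=r^{-\ga}\vp(r)$ satisfies, for some $C_1\ge1$,
\begin{equation}\label{eq:psi}
\psi(\theta r)\le\tfrac12\psi(r)+C_1N(r).
\end{equation}
Next, the triangle inequality and Poincar\'e's inequality give
$$
\fint_{B_{\theta r}(x_0)}|\D\uu|^2\le\left(|\mean{\D\uu}_{x_0,r}|+C\vp(r)\right)^2,\qquad
\fint_{B_{\theta r}(x_0)}|\uu|\le|\mean{\uu}_{x_0,r}|+CrN(r).
$$
As $\vp\le N$, it follows that $N(\theta r)^2\le N(r)^2+CN(r)(\vp(r)+r)$, and so
\begin{equation}\label{eq:N}
N(\theta r)\le N(r)+Cr^\ga(\psi(r)+1).
\end{equation}
By \eqref{eq:psi} and \eqref{eq:N}, the function $Q:=\max(\psi,2C_1N)$ obeys $Q(\theta r)\le(1+Cr^\ga)Q(r)$. The product $\prod_k(1+C\theta^{k\ga})$ converges. Hence $Q(r)\le C(n,\al,K)(E(\uu)^{1/2}+1)$, first for $r=\theta^kr_0$ and then for all $r\le r_0$. The bound on $N$ controls $|\D\uu|^2+2|\uu|$ at Lebesgue points. The bound on $\psi$ controls $[\D\uu]_{C^{0,\ga}(K)}$ by Campanato's criterion.
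\end{proof}

\section{Weiss-type monotonicity formula}

The following computation is that of \cite{Wei99}, as adapted to almost minimizers in \cite{JeoPet21,DeSJeoSha21}. We keep a positive term of order $r^\al$ in the result, because it will take the place of a growth estimate.

\begin{lemma}\label{lem:weiss}
Let $\uu$ be an almost minimizer and $x_0\in B_1$. For all small $r>0$,
$$
r\frac{d}{dr}W(\uu,x_0,r)\ge\frac12\int_{\p B_1}|L\uu_{x_0,r}|^2+r^\al\int_{\p B_1}|\uu_{x_0,r}|^2.
$$
\end{lemma}

\begin{proof}
Write $\uu_r=\uu_{x_0,r}$ and
\begin{equation}\label{eq:EHZ}
E(r):=E(\uu_r),\qquad H(r):=\int_{\p B_1}|\uu_r|^2,\qquad Z(r):=\int_{\p B_1}|L\uu_r|^2.
\end{equation}
By Theorem~\ref{thm:C1}, $E$ and $H$ are $C^1$ functions of $r$, with
$$
rH'=2\int_{\p B_1}\uu_r\cdot L\uu_r,\qquad
rE'=\int_{\p B_1}\left(|\D\uu_r|^2+2|\uu_r|\right)-(n+2)E.
$$
Comparing $\uu_r$ with $\cc(x):=|x|^2\uu_r(x/|x|)$, we find
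$$
(n+2)(1-r^\al)E\le(n+2)E(\cc)=\int_{\p B_1}\left(|\D_S\uu_r|^2+4|\uu_r|^2+2|\uu_r|\right).
$$
On $\p B_1$ we have $|\D\uu_r|^2=|\D_S\uu_r|^2+|L\uu_r+2\uu_r|^2$. Therefore
$$
rE'-2rH'\ge Z-(n+2)r^\al E.
$$
Since $W=e^{ar^\al}(E-2H+2br^\al H)$, $a\al=n+2$ and $b\al=n+4$,
\begin{align*}
e^{-ar^\al}rW'&\ge(n+2)r^\al(E-2H)+rE'-2rH'+2(n+4)r^\al H+2br^{\al+1}H'\\
&\ge Z+4r^\al H+4br^\al\int_{\p B_1}\uu_r\cdot L\uu_r\\
&\ge\tfrac12Z+(4-8b^2r^\al)r^\al H.\qedhere
\end{align*}
\end{proof}

\section{Subharmonicity and non-degeneracy}

We record two elementary properties of solutions, and then extend the second one to almost minimizers. Part (ii) below is \cite[Proposition~1]{AndShaUraWei15}, and the proof of Lemma~\ref{lem:vanish} follows the idea of \cite[Section~5]{DeSJeoSha21}.

\begin{lemma}\label{lem:sub}
Let $\vv$ and $\tilde\vv$ be solutions in $B_1$.
\begin{enumerate}[\upshape(i)]
\item The function $|\vv-\tilde\vv|$ is subharmonic, and
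$$
\|\vv-\tilde\vv\|_{L^\infty(B_{3/4})}+\|\vv-\tilde\vv\|_{W^{1,2}(B_{3/4})}\le C\|\vv-\tilde\vv\|_{L^2(B_1)}.
$$
\item If $|\vv|\le\rho^2/(2n)$ in $B_\rho(x_0)\Subset B_1$, then $\vv(x_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:sol2}, the difference $\w=\vv-\tilde\vv$ satisfies
$$
\w\cdot\Delta\w=|\vv|-\vv\cdot\Delta\tilde\vv+|\tilde\vv|-\tilde\vv\cdot\Delta\vv\ge0.
$$
Thus $(|\w|^2+t)^{1/2}$ is subharmonic for every $t>0$, and so is $|\w|$. This gives the $L^\infty$ bound. Multiplying $\w\cdot\Delta\w\ge0$ by the square of a cutoff function and integrating by parts gives the gradient bound.

(ii) Writing $\vv=|\vv|\frac{\vv}{|\vv|}$ in $\vv\cdot\Delta\vv=|\vv|$, we get
\begin{equation}\label{eq:modulus}
\Delta|\vv|=1+|\vv|\left|\D\frac{\vv}{|\vv|}\right|^2\qquad\text{in }\{|\vv|>0\}.
\end{equation}
So $|\vv|-|x-x_0|^2/(2n)$ is subharmonic in $B_\rho(x_0)\cap\{|\vv|>0\}$ and nonpositive on the boundary of this set. By the maximum principle, the set cannot contain $x_0$.
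\end{proof}

\begin{lemma}\label{lem:vanish}
There is $\eta\in(0,1)$ with the following property. If $\uu$ is an almost minimizer with gauge $\omega\le\eta^4$, $B_r(x_0)\Subset B_1$ and $\|\uu_{x_0,r}\|\le\eta$, then $\uu(x_0)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:repl}, the replacement $\vv$ of $\uu_{x_0,r}$ satisfies $\|\uu_{x_0,r}-\vv\|\le C\eta^2$. Lemma~\ref{lem:sub}(i) with $\tilde\vv=0$ gives $|\vv|\le C\eta$ in $B_{3/4}$. If $\eta$ is small, then $\vv=0$ in $B_{1/2}$ by Lemma~\ref{lem:sub}(ii), and \eqref{eq:scale} yields $\|\uu_{x_0,r/2}\|\le C\eta^2\le\eta$. By induction, $\|\uu_{x_0,2^{-k}r}\|\le\eta$ for all $k$. Since $\uu$ is continuous, $\uu(x_0)=0$.
\end{proof}

\section{$2$-Homogeneous blowups}

In this section we show that, at a regular point, some sequence of rescalings converges to a half-space solution. The subtraction of a harmonic quadratic polynomial in Step 2 below is taken from the proof of \cite[Theorem~2]{AndShaUraWei15}.

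\begin{proposition}\label{prop:blowup}
Let $\uu$ be an almost minimizer with $W(\uu,x_0,0+)>-\infty$. Then there are radii $r_j\to0$ and a $2$-homogeneous solution $\vv$ such that $\|\uu_{x_0,r_j}-\vv\|\to0$ and $M(\vv)=W(\uu,x_0,0+)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We choose the radii. In the notation \eqref{eq:EHZ}, Lemma~\ref{lem:weiss} shows that $(Z(r)+r^\al H(r))/r$ is integrable near $0$. Hence there are $r_j\to0$ with $r_j^\al H(r_j)\to0$, and the maps $\uu_j:=\uu_{x_0,r_j}$ satisfy
$$
\int_{B_1}|L\uu_j|^2=\int_0^1s^{n+3}Z(sr_j)\,ds\le\int_0^{r_j}Z(r)\frac{dr}r\to0.
$$
By \eqref{eq:W}, $M(\uu_j)\to W(\uu,x_0,0+)$. Thus $r_j^\al E(\uu_j)=r_j^\al(M(\uu_j)+2H(r_j))\to0$. By Lemma~\ref{lem:repl}, the replacements $\vv_j$ of $\uu_j$ satisfy $\|\uu_j-\vv_j\|\to0$. In particular, $L\vv_j\to0$ in $L^2(B_1)$.

\medskip\noindent\emph{Step 2.} We prove compactness. Decompose
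$$
\vv_j=\w_j+\pp_j+\q_j,
$$
where $\w_j\in W^{1,2}_0(B_1;\R^m)$ solves $\Delta\w_j=\Delta\vv_j$, and $\pp_j$ is the term of degree $2$ in the expansion of $\vv_j-\w_j$ into homogeneous harmonic polynomials. The $\w_j$ are bounded in $W^{2,2}(B_1)$, so we may assume that they converge in $W^{1,2}(B_1)$. Then $L\q_j=L\vv_j-L\w_j$ converges in $L^2(B_1)$.

A homogeneous harmonic polynomial $q$ of degree $k$ satisfies $Lq=(k-2)q$ and $\int_{B_1}|\D q|^2=k(n+2k)\int_{B_1}q^2$. Polynomials of different degrees are orthogonal in both $L^2(B_1)$ and $W^{1,2}(B_1)$. Since $1+k(n+2k)\le C(k-2)^2$ for $k\ne2$, we get
$$
\|\q_i-\q_j\|\le C\|L\q_i-L\q_j\|_{L^2(B_1)}.
$$
Therefore $\uu_j-\pp_j$ converges in $W^{1,2}(B_1)$. Moreover, $\int_{B_1}\D\pp_j\cdot\D\f=2\int_{\p B_1}\pp_j\cdot\f$ for every $\f\in W^{1,2}(B_1;\R^m)$, so that
$$
2\int_{B_1}|\uu_j|=M(\uu_j)-\int_{B_1}|\D(\uu_j-\pp_j)|^2+2\int_{\p B_1}|\uu_j-\pp_j|^2.
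$$
The right-hand side is bounded, and hence the $\pp_j$ are bounded in $L^1(B_1)$. They lie in a finite-dimensional space, so a subsequence converges. Along it, $\uu_j$ and $\vv_j$ converge in $W^{1,2}(B_1)$ to a map $\vv$ with $L\vv=0$ and $M(\vv)=W(\uu,x_0,0+)$. Finally, \eqref{eq:sol2} passes to the limit because $\Delta\vv_j\to\Delta\vv$ weakly-$*$ in $L^\infty$.
\end{proof}

To identify the limit we use the Faber--Krahn inequality on the sphere \cite{Spe73} (see also \cite{FriHay76}): \emph{the first Dirichlet eigenvalue of an open subset of $\p B_1$ is at least that of a spherical cap of the same measure.} It has the following well-known consequence.

\begin{lemma}\label{lem:FK}
Let $f\in W^{1,2}_{\loc}(\R^n)$ be continuous, nonnegative, subharmonic and $1$-homogeneous. If $f\not\equiv0$, then $|\{f>0\}\cap B_1|\ge|B_1|/2$.
\end{lemma}

\begin{proof}
Testing $\Delta f\ge0$ with $f$ times a radial cutoff gives $\int_{\p B_1}|\D_Sf|^2\le(n-1)\int_{\p B_1}f^2$. So the first eigenvalue of $\{f>0\}\cap\p B_1$ is at most $n-1$. A hemisphere has first eigenvalue $n-1$, and every smaller cap has a strictly larger one.
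\end{proof}

Eigenvalue bounds of this kind are applied to $1$-homogeneous blowups of Bernoulli-type systems in \cite{MazTerVel17}. Here we apply Lemma~\ref{lem:FK} to derivatives of the blowup. The reduction to one variable in Step 2 is familiar from the obstacle problem \cite{PetShaUra12}.

\begin{proposition}\label{prop:class}
If $\vv$ is a $2$-homogeneous solution and $M(\vv)=\be_n/2$, then $\vv\in\Hf$.
\end{proposition}

\begin{proof}
Extend $\vv$ to $\R^n$ by homogeneity, and let $U=|\vv|$ and $\Omega=\{U>0\}$.

\medskip\noindent\emph{Step 1.} By Lemma~\ref{lem:sub}(i), $\mu:=\Delta U$ is a nonnegative measure, and $\mu\ge\chi_\Omega\,dx$ by \eqref{eq:modulus}. Integration by parts gives $\int_{B_1}|\D\vv|^2=2\int_{\p B_1}|\vv|^2-\int_{B_1}U$, that is, $M(\vv)=\int_{B_1}U$. Testing $\mu$ with radial cutoffs that increase to $\chi_{B_1}$, we find
$$
\mu(B_1)=2\int_{\p B_1}U=2(n+2)M(\vv).
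$$
The same identity holds for the elements of $\Hf$, for which the left-hand side is $|B_1|/2$. Hence $\mu(B_1)=|B_1|/2$.

In particular $\vv\not\equiv0$, so $f:=|\p_\xi\vv|\not\equiv0$ for some direction $\xi$. The function $f$ is the locally uniform limit of $|\vv(\cdot+t\xi)-\vv|/t$ as $t\to0+$, so it is subharmonic by Lemma~\ref{lem:sub}(i). It vanishes a.e.\ outside $\Omega$. Lemma~\ref{lem:FK} now gives
$$
|B_1|/2\le|\Omega\cap B_1|\le\mu(B_1)=|B_1|/2.
$$
Thus $|\Omega\cap B_1|=|B_1|/2$ and $\Delta U=\chi_\Omega$. By \eqref{eq:modulus}, $\vv/U$ is locally constant in $\Omega$.

\medskip\noindent\emph{Step 2.} We now know that $U\in W^{2,2}_{\loc}\cap C^1$. Every directional derivative $\p_\xi U$ is harmonic in $\Omega$, and it vanishes outside $\Omega$ because $U\ge0$. Hence $(\p_\xi U)_+$ and $(\p_\xi U)_-$ are subharmonic. They are positive on disjoint subsets of $\Omega$, so by Lemma~\ref{lem:FK} one of them vanishes identically.

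It follows that $\D U/|\D U|$ takes only one value $\nu$ on $\{\D U\ne0\}$. Indeed, if it took two values $\nu\ne\tilde\nu$, then $\p_{\nu-\tilde\nu}U$ would change sign. So $U$ is a nonnegative, nondecreasing, $2$-homogeneous function of $x\cdot\nu$, and $\Delta U=\chi_\Omega$ gives $U=\frac12(x\cdot\nu)_+^2$. In particular $\Omega$ is connected, and $\vv/U$ is constant.
\end{proof}

\section{Improvement of flatness}

This section concerns exact solutions only. From now on we write
$$
\h:=\h_{e_n,\ee_1}=\tfrac12(x_n)_+^2\,\ee_1.
$$
In $\{x_n>0\}$, the linearization of \eqref{eq:sol} at $\h$ is
\begin{equation}\label{eq:lin}
\Delta w^1=0,\qquad\Delta w^i=\frac2{x_n^2}\,w^i\quad(2\le i\le m).
\end{equation}
We remove the singular potential by adding variables, a classical device of axially symmetric potential theory \cite{Wein53}.

\begin{lemma}\label{lem:lin}
Let $\w\in W^{1,2}(B_{3/4};\R^m)$ vanish in $\{x_n<0\}$, solve \eqref{eq:lin} in $\{x_n>0\}$, and satisfy $|\w|\le1$. Then $|\w-\PP|\le C|x|^3$ in $B_{1/2}$, where
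\begin{equation}\label{eq:P}
\PP(x)=(x_n)_+(\tau+p\cdot x)\,\ee_1+\tfrac12(x_n)_+^2\,\dd
\end{equation}
for some $\tau\in\R$, $p\in\R^n$ and $\dd\in\R^m$ with $p\perp e_n$, $\dd\perp\ee_1$ and $|\tau|+|p|+|\dd|\le C$.
\end{lemma}

\begin{proof}
The trace of $w^1$ on $\{x_n=0\}$ is zero, so its odd reflection from $\{x_n>0\}$ is harmonic and bounded by $1$ in $B_{3/4}$. The second order Taylor polynomial of the reflection at $0$ is odd in $x_n$, and so it has the form $x_n(\tau+p\cdot x)$ with $p\perp e_n$. This settles the first component.

For $i\ge2$, let $\mathcal B$ be the ball of radius $3/4$ about the origin of $\R^{n-1}\times\R^5$, and define
$$
\Phi(x',y):=|y|^{-2}\,w^i(x',|y|),\qquad(x',y)\in\mathcal B,\quad y\ne0.
$$
With $s=|y|$ we have
$$
\Delta\Phi=\Delta_{x'}\Phi+\Phi_{ss}+\frac4s\Phi_s=s^{-2}\left(\Delta w^i-\frac2{s^2}w^i\right)=0.
$$
Since $|\Phi|\le|y|^{-2}$, the integral of $|\Phi|$ over $\mathcal B\cap\{|y|<\rho\}$ is at most $C\rho^3$. Hence, if we cut off a test function $\zeta$ at distance $\rho$ from $\{y=0\}$, we change $\int\Phi\Delta\zeta$ by $O(\rho^{-2}\rho^3)$. Letting $\rho\to0$ and using Weyl's lemma, we see that $\Phi$ is harmonic in all of $\mathcal B$, with $\|\Phi\|_{L^1(\mathcal B)}\le C$. So $|\Phi|+|\D\Phi|\le C$ in the ball of radius $1/2$. This gives $|w^i-\Phi(0)(x_n)_+^2|\le C|x|^3$ in $B_{1/2}$.
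\end{proof}

The parameters $\tau$, $p$ and $\dd$ correspond to a translation of $\h$, a rotation in $\R^n$ and a rotation in $\R^m$. The translation may be made in any direction $\xi$ transversal to the free boundary.

\begin{proposition}\label{prop:flat}
There is $C_0\ge1$ such that for every $\theta\in(0,1/6]$ the following holds with some $\de=\de(n,m,\theta)>0$. Let $\vv$ be a solution in $B_1$ with $\|\vv-\h_{\nu,\ee}\|\le\e$, where $0<\e\le\de$, and let $\xi$ be a unit vector with $\xi\cdot\nu\ge1/2$. Then there are $t\in\R$ and unit vectors $\tilde\nu$, $\tilde\ee$ such that
$$
|t|+|\tilde\nu-\nu|+|\tilde\ee-\ee|\le C_0\e\qquad\text{and}\qquad
\|\vv_{t\xi,\theta}-\h_{\tilde\nu,\tilde\ee}\|\le C_0\theta\e.
$$
\end{proposition}

\begin{proof}
After rotations, $\h_{\nu,\ee}=\h$. Fix $\theta$. Consider any solutions $\vv_j$ with $\|\vv_j-\h\|\le\e_j\to0$ and any unit vectors $\xi_j$ with $\xi_j\cdot e_n\ge1/2$. Arguing by contradiction, it suffices to prove the conclusion along a subsequence, with $C_0$ independent of $\theta$ and of the sequences. The constants $C$ below have this independence.

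\medskip\noindent\emph{Step 1.} Along a subsequence, $\w_j:=(\vv_j-\h)/\e_j$ converges to some $\w$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$. By Lemma~\ref{lem:sub}(i), $|\w_j|\le C$ in $B_{3/4}$. In particular $|\vv_j|\le C\e_j$ in $B_{3/4}\cap\{x_n<0\}$. By Lemma~\ref{lem:sub}(ii), $\vv_j$ vanishes on any given compact subset of this half-ball when $j$ is large. Hence $\w=0$ there. On compact subsets of $B_{3/4}\cap\{x_n>0\}$, Taylor's formula gives
$$
\Delta\w_j=\frac1{\e_j}\left(\frac{\h+\e_j\w_j}{|\h+\e_j\w_j|}-\ee_1\right)=\frac2{x_n^2}\left(\w_j-w_j^1\,\ee_1\right)+O(\e_j).
$$
So $\w$ solves \eqref{eq:lin}. Lemma~\ref{lem:lin}, applied to $\w/C$, provides $\PP$ as in \eqref{eq:P} with $|\w-\PP|\le C|x|^3$ in $B_{1/2}$.

\medskip\noindent\emph{Step 2.} Set
$$
t_j=-\frac{\e_j\tau}{\xi_j\cdot e_n},\qquad
\tilde\nu_j=\frac{e_n+\e_jp}{|e_n+\e_jp|},\qquad
\tilde\ee_j=\frac{\ee_1+\e_j\dd}{|\ee_1+\e_j\dd|},\qquad
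\h_j=\h_{\tilde\nu_j,\tilde\ee_j}.
$$
Then $|t_j|+|\tilde\nu_j-e_n|+|\tilde\ee_j-\ee_1|\le C\e_j$. Since $p\perp e_n$ and $\dd\perp\ee_1$, we have in $B_1$
$$
(x-t_j\xi_j)\cdot\tilde\nu_j=x_n+\e_j(\tau+p\cdot x)+O(\e_j^2),\qquad\tilde\ee_j=\ee_1+\e_j\dd+O(\e_j^2).
$$
The function $s\mapsto s_+^2/2$ has the Lipschitz derivative $s_+$, so $\h_j(\cdot-t_j\xi_j)=\h+\e_j\PP+O(\e_j^2)$ uniformly in $B_1$. Hence, for large $j$,
$$
\|\vv_j-\h_j(\cdot-t_j\xi_j)\|_{L^2(B_{3\theta})}\le\e_j\left(\|\w-\PP\|_{L^2(B_{3\theta})}+o(1)\right)\le C\theta^{3+n/2}\e_j.
$$
For large $j$ we also have $B_{2\theta}(t_j\xi_j)\subset B_{3\theta}$, and rescaling gives
$$
\|(\vv_j)_{t_j\xi_j,2\theta}-\h_j\|_{L^2(B_1)}\le C\theta\e_j.
$$
Both maps on the left are solutions. Lemma~\ref{lem:sub}(i) and \eqref{eq:scale} therefore yield $\|(\vv_j)_{t_j\xi_j,\theta}-\h_j\|\le C\theta\e_j$.
\end{proof}

\section{Regularity of the regular set}

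We now iterate Proposition~\ref{prop:flat} along vertical lines and prove Theorem~\ref{thm:main}. The starting assumption is that
\begin{equation}\label{eq:flat}
\uu\text{ is an almost minimizer with gauge }\e^2r^\al,\qquad\|\uu-\h\|\le\e.
\end{equation}
We will use the following bound, which holds for $|z|\le1$ because $s\mapsto s_+$ is Lipschitz:
\begin{equation}\label{eq:lip}
\|\h_{\nu,\ee}(\cdot+z)-\h_{\tilde\nu,\tilde\ee}\|\le C\left(|z|+|\nu-\tilde\nu|+|\ee-\tilde\ee|\right).
\end{equation}

\begin{lemma}\label{lem:iter}
Assume \eqref{eq:flat} with $\e$ small. For every $x'\in B'_{1/4}$ there are a point $x=(x',g(x'))$ and a half-space solution $\h_x=\h_{\nu_x,\ee_x}$ such that
\begin{gather}
|g(x')|+|\nu_x-e_n|+|\ee_x-\ee_1|\le C\e,\label{eq:near}\\
\|\uu_{x,r}-\h_x\|\le C\e r^\ga\qquad\text{for }0<r\le1/4.\label{eq:decay}
\end{gather}
\end{lemma}

\begin{proof}
Since $\ga<1$, we can fix $\theta\le1/6$ with $4C_0\theta\le\theta^\ga$. Let $r_k=\theta^k/2$ and $\e_k=A\e r_k^\ga$, where $A$ will be chosen large and then $\e$ small. We construct points $y^k$ on the vertical line through $(x',0)$ and maps $\h^k=\h_{\nu^k,\ee^k}$ such that
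\begin{gather}
\|\uu_{y^k,r_k}-\h^k\|\le\e_k,\label{eq:ind1}\\
r_k^{-1}|y^{k+1}-y^k|+|\nu^{k+1}-\nu^k|+|\ee^{k+1}-\ee^k|\le2C_0\e_k.\label{eq:ind2}
\end{gather}
Start with $y^0=(x',0)$ and $\h^0=\h$. As $\h_{y^0,r_0}=\h$, \eqref{eq:scale} gives \eqref{eq:ind1} for $k=0$ if $A$ is large.

Suppose that $y^k$ and $\h^k$ have been constructed. Summing \eqref{eq:ind2} over the previous steps, we get $|y^k-y^0|+|\nu^k-e_n|\le CA\e$. For small $\e$ we thus have $B_{r_k}(y^k)\Subset B_1$, $\nu^k\cdot e_n\ge1/2$ and $2\e_k\le\min(\de,1/(2C_0))$. In particular, $E(\uu_{y^k,r_k})$ is bounded independently of $A$. By Lemma~\ref{lem:repl}, the replacement $\vv$ of $\uu_{y^k,r_k}$ satisfies
$$
\|\uu_{y^k,r_k}-\vv\|\le C_2\e r_k^\ga=\frac{C_2}A\e_k,
$$
with $C_2$ independent of $A$. If $A\ge C_2$, then $\|\vv-\h^k\|\le2\e_k$. Proposition~\ref{prop:flat} with $\xi=e_n$ provides $t$ and $\h^{k+1}$, and \eqref{eq:ind2} holds with $y^{k+1}:=y^k+r_kte_n$. Moreover, by \eqref{eq:scale},
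\begin{align*}
\|\uu_{y^{k+1},r_{k+1}}-\h^{k+1}\|
&\le\|\vv_{te_n,\theta}-\h^{k+1}\|+\|(\uu_{y^k,r_k}-\vv)_{te_n,\theta}\|\\
&\le\left(2C_0\theta+\frac{C_2}A\theta^{-2-n/2}\right)\e_k.
\end{align*}
This is at most $\theta^\ga\e_k=\e_{k+1}$ if $A\ge2C_2\theta^{-2-n/2-\ga}$. We fix such an $A$, and the induction is complete.

By \eqref{eq:ind2}, the triples $(y^k,\nu^k,\ee^k)$ converge to some $(x,\nu_x,\ee_x)$, and
$$
r_k^{-1}|x-y^k|+|\nu_x-\nu^k|+|\ee_x-\ee^k|\le C\e r_k^\ga.
$$
The case $k=0$ gives \eqref{eq:near}. Given $0<r\le1/4$, choose $k$ with $s:=r/r_k\in(\theta/2,1/2]$, and let $z=(x-y^k)/r_k$. Then $B_s(z)\subset B_1$ and
$$
\uu_{x,r}-\h_x=(\uu_{y^k,r_k}-\h^k)_{z,s}+\left(\h^k(\cdot+z/s)-\h_x\right).
$$
So \eqref{eq:decay} follows from \eqref{eq:scale}, \eqref{eq:ind1} and \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\e>0$ be small, depending only on $n$, $m$ and $\al$. By Propositions~\ref{prop:blowup} and~\ref{prop:class}, there is a radius $r$ with $r^\al\le\e^2$ such that $\uu_{x_0,r}$ is within distance $\e$ of $\Hf$ in $W^{1,2}(B_1)$. We replace $\uu$ by $\uu_{x_0,r}$ and rotate $\R^n$ and $\R^m$, so that \eqref{eq:flat} holds. Let $\rho=1/100$, and let $G$ be the graph over $B'_\rho$ of the function $g$ from Lemma~\ref{lem:iter}. By \eqref{eq:near}, we may assume $|g|\le\rho/2$.

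\medskip\noindent\emph{Step 1.} We show that $g\in C^{1,\ga}(B'_\rho)$. For distinct $x,y\in G$, put $r=4|x-y|\le1/8$ and $z=(x-y)/r$, so that $|z|=1/4$. We have
$$
\uu_{x,r}-\h_y(\cdot+z)=(\uu_{y,2r}-\h_y)_{z/2,1/2}.
$$
Using \eqref{eq:decay} at both points, we get $\|\h_x-\h_y(\cdot+z)\|\le C\e r^\ga$. For $\xi\in B_{1/8}(e_n/2)$, both $\xi\cdot\nu_x$ and $(\xi+z)\cdot\nu_y$ are positive by \eqref{eq:near}, and therefore
$$
|\D\h_x(\xi)|-|\D\h_y(\xi+z)|=\xi\cdot(\nu_x-\nu_y)-z\cdot\nu_y.
$$
This affine function of $\xi$ has $L^2$ norm at most $C\e r^\ga$ on a fixed ball, so its coefficients are at most $C\e r^\ga$ in size. That is,
\begin{equation}\label{eq:holder}
|\nu_x-\nu_y|\le C\e|x-y|^\ga,\qquad|(x-y)\cdot\nu_y|\le C\e|x-y|^{1+\ga}.
\end{equation}
The second inequality and \eqref{eq:near} give $|x_n-y_n|\le C\e|x-y|$, and hence $|x-y|\le2|x'-y'|$. The second inequality then shows that $g$ is differentiable at $y'$, with $\D g(y')=-\nu_y'/(\nu_y\cdot e_n)$. By the first inequality in \eqref{eq:holder}, $\D g\in C^{0,\ga}(B'_\rho)$.

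\medskip\noindent\emph{Step 2.} We show that in $B_\rho$ the map $\uu$ is nonzero above $G$ and zero below $G$. Every point of $B_\rho\setminus G$ has the form $x\pm se_n$ with $x\in G$ and $0<s<1/8$. Let $\f=\uu_{x,2s}$. By \eqref{eq:lip}, \eqref{eq:near} and \eqref{eq:decay},
$$
\|\f-\h\|\le C\e.
$$
Theorem~\ref{thm:C1}, applied to $\f$, gives $|\D(\f-\h)|\le C$ in $B_{3/4}$. Suppose that $\f(e_n/2)=0$. Since $|\h(e_n/2)|=1/8$, we would have $|\f-\h|\ge1/16$ on a ball of fixed radius, which is impossible for small $\e$. Thus $\uu(x+se_n)\ne0$. On the other side, $\h$ vanishes in $B_{1/2}(-e_n/2)$, so
$$
\|\uu_{x-se_n,s}\|=\|(\f-\h)_{-e_n/2,1/2}\|\le C\e.
$$
For small $\e$, Lemma~\ref{lem:vanish} gives $\uu(x-se_n)=0$.

\medskip\noindent\emph{Step 3.} Since $\uu$ is $C^1$ and vanishes below $G$, both $\uu$ and $\D\uu$ vanish on $G\cap B_\rho$. Together with Step 2, this gives
$$
\{|\uu|>0\}\cap B_\rho=\{x_n>g(x')\}\cap B_\rho,\qquad\Gamma(\uu)\cap B_\rho=G\cap B_\rho.
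$$
By \eqref{eq:decay}, the rescalings at any $x\in G\cap B_\rho$ converge in $W^{1,2}(B_1)$ to an element of $\Hf$. This property is not affected by undoing the initial rescaling and rotations. By \eqref{eq:W}, it implies that the Weiss-type energy at that point tends to $\be_n/2$. Hence every free boundary point near $x_0$ is regular, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AndShaUraWei15}
J.~Andersson, H.~Shahgholian, N.~N. Uraltseva and G.~S. Weiss,
\emph{Equilibrium points of a singular cooperative system with free boundary},
Adv. Math. \textbf{280} (2015), 743--771; arXiv:1309.2624.

\bibitem{AndShaWei26}
J.~Andersson, H.~Shahgholian and G.~S. Weiss,
\emph{Variational linearization in free boundary problems revisited},
arXiv:2612.39253.

\bibitem{Anz83}
G.~Anzellotti,
\emph{On the $C^{1,\alpha}$-regularity of $\omega$-minima of quadratic functionals},
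Boll. Un. Mat. Ital. C (6) \textbf{2} (1983), 195--212.

\bibitem{DeS11}
D.~De~Silva,
\emph{Free boundary regularity for a problem with right hand side},
Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{DeSJeoSha21}
D.~De~Silva, S.~Jeon and H.~Shahgholian,
\emph{Almost minimizers for a singular system with free boundary},
arXiv:2112.00676.

\bibitem{DeSJeoSha22}
D.~De~Silva, S.~Jeon and H.~Shahgholian,
\emph{Almost minimizers for a sublinear system with free boundary},
arXiv:2207.06217.

\bibitem{DeSJeoSha25}
D.~De~Silva, S.~Jeon and H.~Shahgholian,
\emph{The free boundary for a superlinear system},
arXiv:2506.01607.

\bibitem{DeSSav20}
D.~De~Silva and O.~Savin,
\emph{Almost minimizers of the one-phase free boundary problem},
Comm. Partial Differential Equations \textbf{45} (2020), 913--930.

\bibitem{FotKoc}
M.~Fotouhi and H.~Koch,
\emph{Higher regularity of the free boundary in a semilinear system},
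arXiv:2212.13321.

\bibitem{FriHay76}
S.~Friedland and W.~K. Hayman,
\emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions},
Comment. Math. Helv. \textbf{51} (1976), 133--161.

\bibitem{JeoPet21}
S.~Jeon and A.~Petrosyan,
\emph{Almost minimizers for the thin obstacle problem},
Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~124.

\bibitem{MazTerVel17}
D.~Mazzoleni, S.~Terracini and B.~Velichkov,
\emph{Regularity of the optimal sets for some spectral functionals},
Geom. Funct. Anal. \textbf{27} (2017), 373--426.

\bibitem{Mon09}
R.~Monneau,
\emph{Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients},
J. Fourier Anal. Appl. \textbf{15} (2009), 279--335.

\bibitem{PetShaUra12}
A.~Petrosyan, H.~Shahgholian and N.~Uraltseva,
\emph{Regularity of free boundaries in obstacle-type problems},
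Graduate Studies in Mathematics, vol.~136, Amer. Math. Soc., 2012.

\bibitem{Spe73}
E.~Sperner, Jr.,
\emph{Zur Symmetrisierung von Funktionen auf Sph\"aren},
Math. Z. \textbf{134} (1973), 317--327.

\bibitem{Wein53}
A.~Weinstein,
\emph{Generalized axially symmetric potential theory},
Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem{Wei99}
G.~S. Weiss,
\emph{A homogeneity improvement approach to the obstacle problem},
Invent. Math. \textbf{138} (1999), 23--50.

\end{thebibliography}

\end{document}
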